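\documentclass[a4paper,12pt]{article}
\usepackage{amssymb,amsthm,amsmath}
\usepackage[shortlabels]{enumitem}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newcommand{\R}{\mathbb{R}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\x}{\mathbf{x}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\Asc}{A_{\mathrm{sc}}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\WF}{WF}

\title{Compton scattering tomography without energy resolution or collimation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that the total photon count, recorded by an uncollimated detector from a steady uncollimated source, determines both the electron density and the photoelectric coefficient of a three dimensional object. The source and detector move in an arbitrarily thin layer around the convex hull of the object. The source may be polychromatic, attenuation and all orders of scattering are included, and the unknowns are arbitrary nonnegative bounded functions. A special case is global uniqueness of the absorption and scattering coefficients in radiative transfer, from isotropic sources and angularly averaged measurements in such a layer. The proof converts the spherical harmonic components of the data into a scattering amplitude, whose high frequency asymptotics separate the unscattered, once scattered and multiply scattered photons. We also prove a logarithmic stability estimate, and show that a logarithm cannot be avoided.
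\end{abstract}

\section{Introduction}
This paper concerns the recovery of an object from the photons which travel through it from a point source to a point detector, when neither is collimated. A photon of energy $E$ which scatters from a free electron, through an angle with cosine $c$, continues with energy
\begin{equation}\label{compton}
E'=\frac{E}{1+(E/E_e)(1-c)},\qquad E_e\approx 511\,\mathrm{keV}.
\end{equation}
Compton scattering tomography is built on this relation. If $E$ is fixed, $E'$ is measured exactly and each photon scatters once, then the scattering sites lie on a spindle torus through the source and detector. If attenuation is also neglected, the data are integrals of the electron density over these tori.

In \cite{norton,NT} the corresponding circular arc transforms in the plane are inverted. In \cite{WL} Webber and Lionheart introduce the spindle transform, for a source and detector at opposite points of a sphere, and show that it determines the even part of the density. In \cite{WH} Webber and Holman study its stability. They find that its normal operator is a paired Lagrangian operator, with a reflection artefact and a rotation artefact. Later work brings in more of the physics. In \cite{RH,rigaud} contours of the density are recovered in the presence of attenuation and second order scatter, by treating the weights as smooth. In \cite{WH2} a nonlinear planar model is analysed, with collimated detectors and with attenuation proportional to the density, and uniqueness is proved for multiples of characteristic functions. In \cite{RTM} the density and the photoelectric coefficient, which together indicate the atomic number, are reconstructed numerically from energy resolved data.

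Behind this work is the question of whether the counts in the actual experiment determine the object, and how stably. In that experiment an X-ray tube has a broad spectrum, a detector has limited energy resolution, photons scatter many times, and the attenuation is a second unknown. The data are then no longer integrals over surfaces.

The same question is studied in inverse transport theory. In \cite{CS} Choulli and Stefanov recover the attenuation and the scattering kernel when both source and detector resolve direction. In \cite{langmore} only the source does so, and the scattering coefficient is recovered under a smallness condition. In \cite{BJ} neither does, but arrival times are measured. All of these proofs isolate a singular part of the data. For steady isotropic sources and angularly averaged measurements, Bal, Langmore and Monard \cite{BLM} recover the low frequencies of the scattering coefficient when absorption and scattering are small. Zhao and Zhong \cite{ZZ} prove instability estimates, and note that uniqueness is known only for the linearised problem with small coefficients. In the diffusion approximation, Arridge and Lionheart \cite{AL} show that steady data cannot determine both absorption and scattering.

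Our main theorem (Theorem \ref{main}) states that a single number for each position of the source and of the detector, the total count, determines both unknown coefficients. The positions range over any neighbourhood of a closed surface which encloses the convex hull of the object. The coefficients need not be small, regular or generic, and no resolution in energy, direction or time is used. To our knowledge this is the first global uniqueness theorem for such data, even for isotropic scattering at one speed. We pay for this with more source and detector positions than are used in \cite{WL,WH}. In particular we do not treat the case, considered in \cite{BLM,ZZ}, where they are confined to a single surface.

Several ideas in the proof come from elsewhere. Measuring on an open set outside the object, so as to exploit nonlocality, is the approach of Ghosh, Salo and Uhlmann \cite{GSU} to the fractional Calder\'on problem. Their unique continuation theorem does not apply here, because the attenuation enters the nonlocal kernel. We use instead the analytic wavefront set, as in the support theorems of Boman and Quinto \cite{BQ}. Our high frequency limit is modelled on the Born limit in potential scattering \cite{faddeev}, and we remove convex layers one at a time as in \cite{UV}. The new ingredient is an exact formula (Theorem \ref{amplitude}) which produces, from the total counts, the response to sources and detectors collimated to planes.

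In section \ref{modelsec} we set out the model and write the data as a bilinear form on functions of lines. In section \ref{microsec} we continue the data to infinity, derive the formula just mentioned and separate the orders of scattering. In section \ref{uniqsec} we prove the main theorem. In section \ref{stabsec} we prove logarithmic stability and show that it is optimal up to the exponent.

\section{The intensity measured by a source and detector pair}\label{modelsec}
We begin with some notation. Let $B\subset\R^3$ be the closed unit ball and let $\Omega\subset B$ be compact and convex. The divergent beam and X-ray transforms are
\[
Dg(x,\theta)=\int_0^\infty g(x+t\theta)\dd t,\qquad Xg(x,\theta)=Dg(x,\theta)+Dg(x,-\theta).
\]
Let $\cL=\{(y,\theta):\theta\in S^2,\ y\perp\theta,\ |y|\le1\}$ be the set of oriented lines which meet $B$, with measure $\mathrm{d}y\dd\theta$. For a function $\Phi$ on $\cL$ we write $\Phi(x,\theta)$ for its value on the line through $x$ with direction $\theta$. Let $\cC_\omega=S^2\cap\omega^\perp$ be the great circle normal to $\omega$, with arc length measure.

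\begin{definition}\label{physdef}
A \emph{physical model} consists of a compact interval $I$ of energies, which may be a point, and the following known quantities: continuous cross sections $a,b>0$ on $I$, a continuous detector response $\eta\ge0$ on $I$, a probability measure $\nu$ on $I$ (the source spectrum), and finite positive measures $\kappa(E,c;\mathrm{d}E')$ on $I$, indexed by $(E,c)\in I\times[-1,1]$ (the scattering law). We assume that
\begin{enumerate}[(i)]
\item $\int g(E')\kappa(E,c;\mathrm{d}E')$ is continuous in $(E,c)$ for every $g\in C(I)$;
\item $2\pi\int_{-1}^1\kappa(E,c;I)\dd c\le a(E)$;
\item $\int\eta\dd\nu>0$, and $\iint\eta(E')\kappa(E,c;\mathrm{d}E')\nu(\mathrm{d}E)>0$ for some $c$.
\end{enumerate}
\end{definition}

Condition (ii) says that scattering creates no photons, and (iii) says that some unscattered and some scattered photons are detected. There are two main examples.

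In the \emph{Compton model}, $I=[0,E_{\max}]$, $\kappa$ is the Klein--Nishina cross section times the unit mass at the energy \eqref{compton}, $a$ is the total Compton cross section and $b$ is the photoelectric cross section. The usual law $b=E^{-3}$ is allowed if the detector has a lower threshold, since the values of $b$ below the threshold do not affect the data. Doppler broadening is included by replacing the unit mass with a density.

In the \emph{one speed model}, $I$ is a point, $a=b=\eta=1$, and $\kappa(c)$ is a continuous phase function with $2\pi\int\kappa\dd c=1$. Scattering is isotropic if $\kappa=1/4\pi$.

\begin{definition}
A \emph{medium} is a pair $m=(f,p)$ of Borel functions on $\R^3$ which vanish outside $\Omega$ and satisfy $0\le f,p\le\Lambda$, where $\Lambda<\infty$ is arbitrary. Its attenuation is $\mu(x,E)=a(E)f(x)+b(E)p(x)$.
\end{definition}

In the Compton model $f$ is the electron density and $p$ is the photoelectric coefficient. In the one speed model they are the scattering and absorption coefficients. Throughout, $C$ denotes a constant which depends only on the physical model, $\Lambda$ and the geometry.

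The photon flux from a source at $s\notin\Omega$ solves
\[
\theta\cdot\nabla_xu+\mu u=f(x)\int_{S^2}\int_I\kappa(\tilde E,\tilde\theta\cdot\theta;\mathrm{d}E)\,u(x,\tilde\theta,\mathrm{d}\tilde E)\dd\tilde\theta+\delta_s(x)\nu(\mathrm{d}E),
\]
with no flux coming from infinity. A detector at $s'\notin\Omega$ records $\iint\eta(E)u(s',\theta,\mathrm{d}E)\dd\theta$. We work with the collision series for this quantity. For $n\ge0$, $\tau_j\in[0,\infty)^2$ and $c_j\in[-1,1]$, let
\begin{multline*}
w_n(\tau_0,\dots,\tau_n;c_1,\dots,c_n)=\int_{I^{n+1}}\eta(E_n)\prod_{j=0}^ne^{-(a(E_j),b(E_j))\cdot\tau_j}\\
\times\kappa(E_{n-1},c_n;\mathrm{d}E_n)\cdots\kappa(E_0,c_1;\mathrm{d}E_1)\,\nu(\mathrm{d}E_0).
\end{multline*}
This function is continuous and bounded by $C^{n+1}$. If $\partial$ is the derivative in any component of any $\tau_j$, then
\begin{equation}\label{mono}
w_n/C\le-\partial w_n\le Cw_n .
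\end{equation}

\begin{definition}
Let $n\ge1$, $\x=(x_1,\dots,x_n)$ and $\theta,\theta'\in S^2$. Consider the broken line which comes from infinity with direction $\theta$, turns at $x_1,\dots,x_n$, and goes to infinity with direction $\theta'$. Let $\tau_0,\dots,\tau_n$ be the integrals of $m$ over its legs and let $c_1,\dots,c_n$ be the cosines of its turning angles. We set
\[
F_n(\x,\theta,\theta')=w_n(\tau_0,\dots,\tau_n;c_1,\dots,c_n)\prod_{j=1}^nf(x_j)\prod_{j=1}^{n-1}|x_{j+1}-x_j|^{-2}.
\]
The \emph{total count} for a source at $s\notin\Omega$ and a detector at $s'\notin\Omega$ is
\begin{equation}\label{data}
M(s,s')=\frac{w_0\big(\int_{[s,s']}m\big)}{|s-s'|^2}+\sum_{n\ge1}\int_{\Omega^n}\frac{F_n\big(\x,\frac{x_1-s}{|x_1-s|},\frac{s'-x_n}{|s'-x_n|}\big)}{|x_1-s|^2\,|s'-x_n|^2}\dd\x .
\end{equation}
We write $M^\circ=M-w_0(0)|s-s'|^{-2}$ for its difference from the count in vacuum.
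\end{definition}

For the Compton model with a monochromatic source, the weighted spindle integrals of \cite{WL,WH} are the energy distribution of the term $n=1$, with the attenuation removed. Here we are given only the sum over all energies and all $n$.

\subsection{Convergence of the collision series}
\begin{proposition}\label{series}
There is $\rho<1$, depending only on the physical model and $\Lambda$, such that
\begin{equation}\label{geom}
\int_{\Omega^n}F_n(\x,\theta(x_1),\theta'(x_n))\dd\x\le C\rho^n
\end{equation}
for all $n\ge1$ and all Borel maps $\theta,\theta':\Omega\to S^2$. Moreover $(\theta,\theta')\mapsto F_n(\cdot,\theta,\theta')$ is continuous from $S^2\times S^2$ to $L^1(\Omega^n)$.
\end{proposition}
\begin{proof}
Let $\rho=1-\exp(-2\Lambda\max(a+b))$. Since $af\le\mu$, on every half line we have
\begin{equation}\label{escape}
\int_0^\infty a(E)f(x+t\vartheta)\exp\Big(-\int_0^t\mu(x+t'\vartheta,E)\dd t'\Big)\dd t\le\rho .
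\end{equation}
Bound the attenuation factors of the first and last legs by $1$. The integral in $E_n$ is then at most $Ca(E_{n-1})$. If $n\ge2$, put $x_n=x_{n-1}+t\vartheta$, so that $|x_n-x_{n-1}|^{-2}\dd x_n=\mathrm{d}t\dd\vartheta$. We integrate in $t$ using \eqref{escape}, and then in $E_{n-1}$ and $\vartheta$ using condition (ii). This replaces $a(E_{n-1})$ by at most $\rho\,a(E_{n-2})$. After $n-1$ such steps we are left with $C\rho^{n-1}\int f\dd x\int a\dd\nu$, which proves \eqref{geom}.

Translation is continuous in $L^1$, so $\theta\mapsto Dm(\cdot,\theta)$ is continuous into $L^1_{\mathrm{loc}}(\R^3)$. Hence any convergent sequence of pairs $(\theta,\theta')$ has a subsequence along which $F_n$ converges almost everywhere to its value at the limit. Since $F_n\le C^n\prod|x_{j+1}-x_j|^{-2}\in L^1(\Omega^n)$, the convergence holds in $L^1$.
\end{proof}

So \eqref{data} converges for every medium, and $M^\circ$ is locally bounded on $(\R^3\setminus\Omega)^2$.

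\subsection{The data as a bilinear form on lines}
Let
\[
T(y,\theta)=w_0(Xm(y,\theta))-w_0(0).
\]
This is the change in transmission along a line, which is what would be measured with perfect collimation. For bounded Borel functions $\Phi,\Psi$ on $\cL$ we define
\begin{multline}\label{form}
\cM(\Phi,\Psi)=\int_{\cL}T\Phi\Psi\dd y\dd\theta\\
+\sum_{n\ge1}\int_{S^2}\int_{S^2}\int_{\Omega^n}F_n(\x,\theta,\theta')\Phi(x_1,\theta)\Psi(x_n,\theta')\dd\x\dd\theta\dd\theta'.
\end{multline}
By Proposition \ref{series}, $\cM$ is integration against a signed measure of total variation at most $C$, carried by the pairs of lines which meet $\Omega$. For $\psi\in C_0(\R^3\setminus\Omega)$, the continuous functions of compact support, and a line which meets $\Omega$, let $X_-\psi$ and $X_+\psi$ be the integrals of $\psi$ over the parts of the line before and after $\Omega$.

\begin{proposition}\label{pairing}
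For $\phi,\psi\in C_0(\R^3\setminus\Omega)$,
\[
\iint M^\circ(s,s')\phi(s)\psi(s')\dd s\dd s'=\cM(X_-\phi,X_+\psi).
\]
\end{proposition}
\begin{proof}
In the terms with $n\ge1$ we use polar coordinates $s=x_1-t\theta$ and $s'=x_n+t'\theta'$. In the unscattered term we put $s=y+t\theta$ and $s'=y+t'\theta$, with $y\perp\theta$ and $t<t'$, so that $|s-s'|^{-2}\dd s\dd s'=\mathrm{d}t\dd t'\dd y\dd\theta$. By convexity its numerator is $T(y,\theta)$ if $s$ lies before $\Omega$ and $s'$ lies after it, and is zero otherwise.
\end{proof}

From now on $m$ and $m^*$ are two media for the same physical model. If $Q$ is any quantity associated to $m$, then $Q^*$ is the same quantity for $m^*$, and $\delta Q=Q-Q^*$.

\section{The microlocal properties of $M$}\label{microsec}
In this section we extract the unscattered and the once scattered photons from $M$. The count itself need not have any singularity which distinguishes them. We will pass to a transform of $M$ in which they have different orders of growth.

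\subsection{Continuation of the data to infinity}
We need two results on the analytic wavefront set $\WF_A$, which are Lemma 8.4.17 and Theorem 8.5.6 in \cite{hormander}.

\begin{theorem}\label{horm}
\begin{enumerate}[(i)]
\item If the Fourier transform of a tempered distribution $U$ on $\R^3$ is supported in a closed cone $K$, then $\WF_A(U)\subset\R^3\times K$.
\item Let $U$ be a distribution and $x_0\in\supp U$. If, near $x_0$, $\supp U$ lies on one side of an analytic hypersurface through $x_0$ with normal $\omega$, then $(x_0,\pm\omega)\in\WF_A(U)$.
\end{enumerate}
\end{theorem}

\begin{proposition}\label{continuation}
Let $\cO\supset\Omega$ be bounded and open, and let $W\subset\R^3\setminus\Omega$ be an open neighbourhood of $\partial\cO$. If $\delta M=0$ almost everywhere on $W\times W$, then $\delta M=0$ almost everywhere on $(\R^3\setminus\overline{\cO})^2$.
\end{proposition}
\begin{proof}
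Fix $\phi\in C_0(W)$ and let $U(s')=\int\delta M(s,s')\phi(s)\dd s$ on $\R^3\setminus\Omega$. Then $U=0$ on $W$. By Proposition \ref{pairing}, $\langle U,\psi\rangle=\int X_+\psi\dd h$ for a finite measure $h$ on the lines which meet $\Omega$.

Suppose that the closed set $Z=\supp U\setminus\cO$ is not empty. Choose $x_0\in Z$ and $x_\Omega\in\Omega$ at minimal distance, and let $\omega=(x_0-x_\Omega)/|x_0-x_\Omega|$. Since $x_0\notin\overline{\cO}$, the support of $U$ near $x_0$ avoids the open ball with centre $x_\Omega$ and radius $|x_0-x_\Omega|$. Theorem \ref{horm}(ii) gives $(x_0,\omega)\in\WF_A(U)$.

On the other hand, $\Omega\subset\{(x-x_\Omega)\cdot\omega\le0\}$ by convexity. Let $V$ be a small ball about $x_0$. There is $\epsilon>0$ such that every line meeting both $\Omega$ and $V$ has $|\theta\cdot\omega|\ge\epsilon$, and such a line passes $V$ after $\Omega$ exactly when $\theta\cdot\omega>0$. So on $V$, $U$ equals the tempered distribution
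\[
\psi\mapsto\int_{\{\theta\cdot\omega\ge\epsilon\}}X\psi\dd h .
\]
By the Fourier slice theorem, the Fourier transform of this distribution is supported in the closed cone $\bigcup_{\theta\cdot\omega\ge\epsilon}\theta^\perp$, which does not contain $\pm\omega$. This contradicts Theorem \ref{horm}(i).

Hence $\delta M=0$ almost everywhere on $W\times(\R^3\setminus\overline{\cO})$. We now fix $\psi\in C_0(\R^3\setminus\overline{\cO})$ and repeat the argument in the variable $s$, with the orientation of the lines reversed.
\end{proof}

\subsection{The harmonic components of the data}
In what follows $Y$ and $Y'$ are homogeneous harmonic polynomials of degrees $l$ and $l'$, and $[z^j]$ denotes the coefficient of $z^j$ in a power series. For $z\in\mathbb{C}$ with $|z|<1$, we define a function on $\cL$ by
\[
\Psi_{z,Y}(y,\theta)=\frac{Y\big(zy+\sqrt{1-z^2|y|^2}\,\theta\big)}{\sqrt{1-z^2|y|^2}} .
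\]
It depends holomorphically on $z$ as an element of $C(\cL)$. Therefore
\[
G_{Y,Y'}(z,z')=\cM(\Psi_{z,Y},\Psi_{z',Y'})
\]
is holomorphic for $|z|,|z'|<1$, however rough the medium is.

\begin{proposition}\label{harmonics}
For all $r,r'>1$,
\[
(rr')^2\int_{S^2}\int_{S^2}M^\circ(r\omega,r'\omega')Y(\omega)Y'(\omega')\dd\omega\dd\omega'=(-1)^lG_{Y,Y'}(-1/r,1/r').
\]
\end{proposition}
\begin{proof}
The line $(y,\theta)$ enters and leaves the sphere of radius $r$ at the points $r(y/r\mp k_r\theta)$, where $k_r=\sqrt{1-|y|^2/r^2}$ is the cosine of the angle between the line and the normal. Let $\mathrm{d}S$ denote surface measure on the spheres $|s|=r$ and $|s'|=r'$. In the terms of \eqref{data} with $n\ge1$ we have $|x_1-s|^{-2}\dd S(s)=\mathrm{d}\theta/k_r$ and $|s'-x_n|^{-2}\dd S(s')=\mathrm{d}\theta'/k_{r'}$. In the unscattered term we have $|s-s'|^{-2}\dd S(s)\dd S(s')=\mathrm{d}y\dd\theta/(k_rk_{r'})$. Finally $Y(y/r-k_r\theta)/k_r=(-1)^l\Psi_{-1/r,Y}$.
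\end{proof}

The next identity shows that the functions $\Psi_{z,Y}$ generate superpositions of beams confined to planes. Let $\gamma_{j,l}=0$ if $j+l$ is odd, and otherwise let
\[
\gamma_{j,l}=\frac{2\pi^{3/2}\,j!}{2^j\,\Gamma\big(\frac{j+l}2+1\big)\,\Gamma\big(\frac{j-l+1}2\big)} .
\]

\begin{proposition}\label{identity}
For all $j\ge0$ and $(y,\theta)\in\cL$,
\begin{equation}\label{key}
\int_{\cC_\theta}(y\cdot\omega)^jY(\omega)\dd\omega=\gamma_{j,l}\,[z^j]\Psi_{z,Y}(y,\theta).
\end{equation}
Moreover $|\gamma_{j,l}|\le2\pi(j+1)$.
\end{proposition}
\begin{proof}
If $j+l$ is odd the integrand is odd, and both sides vanish. So let $j+l=2N$ and $j-l=2q$. By rotation and homogeneity we may take $\theta=e_3$ and $y=e_1$. We may also take $Y(x)=(v\cdot x)^l$ with $v\in\mathbb{C}^3$ and $v\cdot v=0$, since these polynomials span the harmonics of degree $l$. Put
\[
\Sigma=\sum_{k\ge0}\binom l{2k}v_1^{l-2k}(-v_3^2)^k\,\frac{\Gamma(k+\frac12)}{(q+k)!},
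\]
where terms with $q+k<0$ are zero. The binomial theorem and the relation $\Gamma(\frac12-q)\Gamma(\frac12+q)=(-1)^q\pi$ give
\[
[z^j]\Psi_{z,Y}=\sum_{k\ge0}\binom l{2k}v_1^{l-2k}v_3^{2k}(-1)^{q+k}\binom{k-\frac12}{q+k}=\frac{\Gamma(q+\frac12)}{\pi}\,\Sigma .
\]

Let $(g_1,g_2)$ be a standard Gaussian vector in $\R^2$. In polar coordinates, the left side of \eqref{key} equals $2\pi(2^NN!)^{-1}\,\mathbb{E}[g_1^j(v_1g_1+v_2g_2)^l]$. We evaluate the expectation by Wick's formula, as a sum over pairings of the $j+l$ factors. Consider the pairings in which exactly $k$ pairs join two of the last $l$ factors. Their number is
\[
\binom l{2k}(2k-1)!!\,\frac{j!}{2^{q+k}(q+k)!},
\]
and each contributes $v_1^{l-2k}(v_1^2+v_2^2)^k=v_1^{l-2k}(-v_3^2)^k$. Since $(2k-1)!!=2^k\Gamma(k+\frac12)/\sqrt\pi$, the left side of \eqref{key} is $2\sqrt\pi\,j!\,(2^jN!)^{-1}\Sigma$. This proves the identity.

If $q\ge0$ then $\gamma_{j,l}=2\pi\,2^{-j}\binom jq\prod_{i=1}^q\frac{2i}{2i-1}\le2\pi(q+1)$. If $q<0$ then $N=j+|q|$ and $1/|\Gamma(q+\frac12)|\le|q|!/\sqrt\pi$, so that $|\gamma_{j,l}|\le2\pi$.
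\end{proof}

\subsection{A scattering amplitude}
Let
\[
\widehat T(\zeta,\theta)=\int_{\theta^\perp}e^{iy\cdot\zeta}\,T(y,\theta)\dd y .
\]
This function is bounded, and even in $\theta$. It is continuous, because $Xm(\cdot,\theta)$ depends continuously on $\theta$ in $L^1_{\mathrm{loc}}$.

\begin{definition}
Let $\xi,\xi'\in\R^3\setminus0$ have directions $\omega,\omega'\in S^2$, and put $\sigma=|\omega\times\omega'|$. We define
\begin{align*}
A_0(\xi,\xi')&=\frac2\sigma\,\widehat T\Big(\xi+\xi',\frac{\omega\times\omega'}\sigma\Big)\qquad(\sigma\ne0),\\
A_n(\xi,\xi')&=\int_{\cC_\omega}\int_{\cC_{\omega'}}\int_{\Omega^n}e^{i(x_1\cdot\xi+x_n\cdot\xi')}F_n(\x,\theta,\theta')\dd\x\dd\theta'\dd\theta\qquad(n\ge1).
\end{align*}
We put $\Asc=\sum_{n\ge1}A_n$, and call $A=A_0+\Asc$ the \emph{amplitude} of the medium.
\end{definition}

By Proposition \ref{series}, $|A_n|\le C\rho^n$ for $n\ge1$, and $\Asc$ is bounded and continuous on $(\R^3\setminus0)^2$. The amplitude is continuous where $\sigma\neq0$, and is integrable in $(\omega,\omega')$. So it is determined by its harmonic components, which we now express through the data.

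\begin{theorem}\label{amplitude}
For all $t,t'>0$,
\begin{multline}\label{formula}
\int_{S^2}\int_{S^2}A(t\omega,t'\omega')Y(\omega)Y'(\omega')\dd\omega\dd\omega'\\
=\sum_{j,j'\ge0}\gamma_{j,l}\,\gamma_{j',l'}\frac{(it)^j(it')^{j'}}{j!\,j'!}\,[z^jz'^{j'}]G_{Y,Y'},
\end{multline}
and the series converges absolutely.
\end{theorem}
\begin{proof}
Let $P_{t,Y}(y,\theta)=\int_{\cC_\theta}e^{ity\cdot\omega}Y(\omega)\dd\omega$. By Proposition \ref{identity},
\[
P_{t,Y}=\sum_{j\ge0}\gamma_{j,l}\frac{(it)^j}{j!}\,[z^j]\Psi_{z,Y}.
\]
Cauchy's estimate on $|z|=1/2$ shows that this series converges absolutely in $C(\cL)$. So the right side of \eqref{formula} is $\cM(P_{t,Y},P_{t',Y'})$, which we compute from \eqref{form}.

If $x$ lies on the line $(y,\theta)$ and $\omega\perp\theta$, then $y\cdot\omega=x\cdot\omega$. We also have the rule
\begin{equation}\label{dual}
\int_{S^2}\int_{\cC_\theta}g(\omega,\theta)\dd\omega\dd\theta=\int_{S^2}\int_{\cC_\omega}g(\omega,\theta)\dd\theta\dd\omega ,
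\end{equation}
since both sides are the invariant integral of mass $8\pi^2$ over orthonormal pairs. Applying it to $(\omega,\theta)$ and to $(\omega',\theta')$ turns the $n$th term of \eqref{form} into the integral of $A_nYY'$. The unscattered term is
\[
\int_{S^2}\int_{\cC_\theta}\int_{\cC_\theta}\widehat T(t\omega+t'\omega',\theta)Y(\omega)Y'(\omega')\dd\omega'\dd\omega\dd\theta .
\]
We apply \eqref{dual} to $(\omega,\theta)$. For fixed $\omega$, the map $(\theta,\omega')\mapsto\omega'$, with $\theta\in\cC_\omega$ and $\omega'\in\cC_\theta$, covers $S^2$ twice by polar coordinates about $\omega$. Its Jacobian is $\sigma$, and $\theta=\pm\omega\times\omega'/\sigma$. This gives the integral of $A_0YY'$.
\end{proof}

\subsection{Separating the orders of scattering}
For $x\in\R^3$ and $\omega\in S^2$ let
\[
H(x,\omega)=\int_{\cC_\omega}\int_{\cC_\omega}w_1\big(Dm(x,-\theta),Dm(x,\theta');\theta\cdot\theta'\big)\dd\theta\dd\theta',
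\]
and
\[
J(x,\omega)=f(x)H(x,\omega),\qquad \widehat J(\zeta,\omega)=\int_{\R^3}e^{ix\cdot\zeta}J(x,\omega)\dd x .
\]
Thus $J(x,\omega)$ counts the photons which scatter exactly once, at $x$, and stay in the plane through $x$ normal to $\omega$. By \eqref{mono} and condition (iii), $1/C\le H\le C$.

\begin{theorem}\label{separation}
Let $\omega\in S^2$ and $\zeta\in\R^3$. If $\zeta\neq0$ and $\theta\in S^2$, with $\zeta,\omega,\theta$ mutually orthogonal, then
\begin{equation}\label{limT}
\widehat T(\zeta,\theta)=\lim_{\lambda\to\infty}\frac{|\zeta|}{2\lambda}\,A(\zeta+\lambda\omega,-\lambda\omega).
\end{equation}
For all $\zeta$ and $\omega$,
\begin{equation}\label{limJ}
\widehat J(\zeta,\omega)=\lim_{\lambda\to\infty}\Asc(\zeta+\lambda\omega,-\lambda\omega).
\end{equation}
In particular $A$ determines $T(\cdot,\theta)$ and $J(\cdot,\omega)$ almost everywhere, for every $\theta$ and $\omega$.
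\end{theorem}
\begin{proof}
Put $\xi=\zeta+\lambda\omega$ and $\xi'=-\lambda\omega$. In the first case $\sigma=|\zeta|/|\xi|$ and $A_0=2\widehat T(\zeta,\theta)/\sigma$. Since $\Asc$ is bounded, \eqref{limT} follows.

In $A_1$ the phase is $x_1\cdot\zeta$, and both circles tend to $\cC_\omega$. So $A_1\to\widehat J(\zeta,\omega)$, by the continuity in Proposition \ref{series}. For $n\ge2$ the functions $F_n(\cdot,\theta,\theta')$ form a compact subset of $L^1(\Omega^n)$, and $A_n$ is an integral of their Fourier transforms at the frequency $(\xi,0,\dots,0,\xi')$. The Riemann--Lebesgue lemma holds uniformly on compact subsets of $L^1$, so $A_n\to0$. The bound $|A_n|\le C\rho^n$ allows us to sum over $n$, which proves \eqref{limJ}.

Finally, $A$ determines $T$ by \eqref{limT}, and hence $A_0$. So it determines $\Asc=A-A_0$ where $\sigma\ne0$, and everywhere by continuity. Then \eqref{limJ} gives $J$.
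\end{proof}

The passage from $M^\circ$ to $T$ and $J$ is linear and makes no use of the cross sections or the scattering law.

\section{Recovering the two coefficients}\label{uniqsec}
It remains to solve a nonlinear problem. For a polychromatic source $T$ mixes $Xf$ and $Xp$, and $H$ depends on both unknowns. However, on a plane $\Pi$ with normal $\omega$, the values of $J(\cdot,\omega)$ and of $T$ on lines in $\Pi$ involve only the restriction of $m$ to $\Pi$. This allows us to work inwards by thin layers.

For $g\in L^2(\Pi)$ of compact support, let $\|g\|_X$ be the $L^2$ norm of $Xg$ over the lines in $\Pi$. By the Fourier slice theorem, $\|g\|_X^2$ is a constant multiple of $\int|\widehat g(k)|^2|k|^{-1}\dd k$.

\begin{proposition}\label{cap}
There is $\varrho\in(0,1]$, depending only on the physical model and $\Lambda$, with the following property. Let $\Pi$ be a plane with normal $\omega$, let $\Delta\subset\Pi$ be a disc of radius at most $\varrho$, and let $\varepsilon\ge0$. Suppose that $|\delta T|\le \varepsilon$ on almost every line in $\Pi$, that $|\delta J(\cdot,\omega)|\le\varepsilon$ almost everywhere on $\Pi$, and that $|\delta f|,|\delta p|\le\varepsilon$ almost everywhere on $\Pi\setminus\Delta$. Then
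\[
\|1_\Delta\delta f\|_X+\|1_\Delta\delta p\|_X\le C\varepsilon .
\]
\end{proposition}
\begin{proof}
The constants below do not depend on $\varrho\le1$. For $g$ supported in $\Delta$ we have
\begin{equation}\label{small}
\|g\|_X\le C\varrho^{1/2}\|g\|_{L^2(\Delta)},\qquad\|Dg\|_{L^2(\Delta\times\cC_\omega)}\le C\varrho^{1/2}\|g\|_X .
\end{equation}
The first bound is the Cauchy--Schwarz inequality on each line. For the second, $Dg(x,\theta)=\int_0^{2\varrho}g(x+t\theta)\dd t$ when $x\in\Delta$. The right side is a Fourier multiplier on $\Pi$ of modulus at most $2\min(\varrho,|k\cdot\theta|^{-1})$, and
\[
\int_{\cC_\omega}\min(\varrho,|k\cdot\theta|^{-1})^2\dd\theta\le C\varrho/|k| .
\]

Let $u=1_\Delta\delta f$ and $v=1_\Delta\delta p$. The parts of $\delta f$ and $\delta p$ outside $\Delta$ contribute at most $2\varepsilon$ to almost every line or half line integral in $\Pi$. By \eqref{mono}, condition (iii) and the mean value theorem,
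\[
\delta T=-\beta_1X\delta f-\beta_2X\delta p,\qquad 1/C\le\beta_1,\beta_2\le C,
\]
where $\beta_1,\beta_2$ depend on the line. Integrating over the lines which meet $\Delta$ gives
\begin{equation}\label{first}
\|v\|_X\le C\|u\|_X+C\varepsilon .
\end{equation}
Next, $H\,\delta f=\delta J-f^*\delta H$, and $w_1$ is Lipschitz in $\tau_0$ and $\tau_1$. So almost everywhere on $\Delta$,
\[
|u(x)|\le C\varepsilon+C\int_{\cC_\omega}\big(|Du(x,\theta)|+|Dv(x,\theta)|\big)\dd\theta .
\]
With \eqref{small} and \eqref{first} this gives
\[
\|u\|_{L^2}\le C\varepsilon+C\varrho^{1/2}\big(\|u\|_X+\|v\|_X\big)\le C\varepsilon+C\varrho\|u\|_{L^2}.
\]
We choose $\varrho$ so that the last term is absorbed on the left. Then $\|u\|_{L^2}\le C\varepsilon$, and \eqref{small} and \eqref{first} complete the proof.
\end{proof}

We can now prove our main theorem.

\begin{theorem}\label{main}
Fix a physical model, and let $m=(f,p)$ and $m^*=(f^*,p^*)$ be media supported in the compact convex set $\Omega\subset B$. Suppose that one of the following holds.
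\begin{enumerate}[(a)]
\item $M=M^*$ almost everywhere on $W\times W$, where $W\subset\R^3\setminus\Omega$ is an open neighbourhood of the boundary of some bounded open set containing $\Omega$.
\item $M=M^*$ almost everywhere on $\{|s|=r\}\times\{|s'|=r'\}$, for all $r,r'$ in an infinite set of radii whose infimum is greater than $1$.
\end{enumerate}
Then $f=f^*$ and $p=p^*$ almost everywhere.
\end{theorem}
\begin{proof}
In case (a), Propositions \ref{continuation} and \ref{harmonics} show that $\delta G_{Y,Y'}(-1/r,1/r')=0$ for almost all large $r,r'$. In case (b) the same holds for the given radii, whose reciprocals accumulate inside the unit disc. In both cases the holomorphic functions $\delta G_{Y,Y'}$ vanish identically. By Theorem \ref{amplitude}, $\delta A=0$. By Theorem \ref{separation}, $\delta T(\cdot,\theta)=0$ and $\delta J(\cdot,\omega)=0$ almost everywhere, for all $\theta$ and $\omega$.

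Suppose that $\delta m=0$ almost everywhere on $\{|x|>r\}$, as is the case for $r=1$. Put
\begin{equation}\label{step}
r_-=\sqrt{\max(r^2-\varrho^2,0)} .
\end{equation}
For $r_-<q<r$, the plane $\{x\cdot\omega=q\}$ meets $\{|x|\le r\}$ in a disc of radius at most $\varrho$. By Fubini's theorem, for each $\omega$ and almost every such $q$, Proposition \ref{cap} applies with $\varepsilon=0$. So $\delta m=0$ almost everywhere on the slab $\{r_-<x\cdot\omega<r\}$. Countably many of these slabs cover $\{r_-<|x|<r\}$, and so $\delta m=0$ almost everywhere on $\{|x|>r_-\}$. After at most $\lceil\varrho^{-2}\rceil$ steps we reach $r_-=0$.
\end{proof}

At one speed the last step can be carried out explicitly.

\begin{corollary}
In the one speed model, the total counts in (a) or (b) determine arbitrary bounded nonnegative scattering and absorption coefficients $f$ and $p$. With $T$ and $J$ obtained from \eqref{formula}, \eqref{limT} and \eqref{limJ}, the attenuation $\mu=f+p$ and the scattering coefficient satisfy
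\begin{gather*}
X\mu=-\log(1+T),\\
f(x)=J(x,\omega)\bigg(\int_{\cC_\omega}\int_{\cC_\omega}\kappa(\theta\cdot\theta')e^{-D\mu(x,-\theta)-D\mu(x,\theta')}\dd\theta\dd\theta'\bigg)^{-1},
\end{gather*}
for any $\omega\in S^2$.
\end{corollary}
\begin{proof}
In this model $w_0(Xm)=e^{-X\mu}$, and the double integral is $H(x,\omega)$.
\end{proof}

\section{The stability of the reconstruction}\label{stabsec}
In this section $\Omega=B$ and $W=\{R_1<|x|<R_2\}$, with $1<R_1<R_2<\infty$. We call a physical model \emph{Lipschitz} if $a,b,\eta$ are Lipschitz and $g\mapsto\int g(E')\kappa(E,c;\mathrm{d}E')$ is bounded from $\mathrm{Lip}(I)$ to $\mathrm{Lip}(I\times[-1,1])$. This covers the Compton model with Lipschitz $b$ and $\eta$, and the one speed model with Lipschitz $\kappa$.

\subsection{A logarithmic estimate}
\begin{theorem}\label{stability}
Fix a Lipschitz physical model and $\Lambda$. There are $C,\alpha_*>0$ with the following property. If $f,p,f^*,p^*$ have Lipschitz constant at most $\Lambda$ on $\R^3$, and $\|M-M^*\|_{L^1(W\times W)}\le\epsilon<1/2$, then
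\[
\|f-f^*\|_\infty+\|p-p^*\|_\infty\le C|\log\epsilon|^{-\alpha_*}.
\]
\end{theorem}
\begin{proof}
Let $L=|\log\epsilon|$, which we may assume to be large.

\emph{Step 1: regularity of the amplitude.} Evaluating the integrals in $w_n$ in the order $E_n,\dots,E_0$ shows that $w_n$ has Lipschitz constant at most $C^{n+1}$ on the set where all $\tau_j\in[0,2\Lambda]^2$. Hence $F_n$ is Lipschitz in $(\theta,\theta')$ with values in $L^1$, with constant $C^n$.

For $n\ge2$ we also have $|\nabla_{x_1}F_n|\le C^n|x_2-x_1|^{-1}\prod|x_{j+1}-x_j|^{-2}$. Let $|h|\le1$. Treating the region $|x_2-x_1|\le2|h|^{1/2}$ and its complement separately, we see that translating $x_1$ by $h$ changes $F_n$ by at most $C^n|h|^{1/2}$ in $L^1$. The choice $h=\pi\xi/|\xi|^2$ gives $|A_n(\xi,\xi')|\le C^n|\xi|^{-1/2}$.

We combine these bounds with \eqref{geom}, using that $\sum_n\min(C^nt,\rho^n)$ is at most a constant times a positive power of $t$. We obtain $\alpha\in(0,1]$ such that
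\begin{enumerate}[(A)]
\item $\Asc(t\omega,t'\omega')$ is $\alpha$-H\"older in $(\omega,\omega')$, with constant $C(1+t+t')$;
\item $|\Asc(\zeta+\lambda\omega,-\lambda\omega)-\widehat J(\zeta,\omega)|\le C\big((1+|\zeta|)/\lambda\big)^\alpha$ for $\lambda\ge2(1+|\zeta|)$.
\end{enumerate}
The function $\widehat T$ has Lipschitz constant $C$ in $\zeta$ and $C(1+|\zeta|)$ in $\theta$, and the gradient of $\omega\times\omega'/\sigma$ is at most $C/\sigma$. So $\sigma^2A_0$, and hence $\sigma^2A$, is bounded and also has property (A).

\emph{Step 2: the harmonic components.} Normalise $Y$ and $Y'$ in $L^2(S^2)$. Then $|Y(x)|\le C^{l+1}$ for $x\in\mathbb{C}^3$ with $|x|\le2$. So $|\delta G_{Y,Y'}|\le K:=C^{l+l'+1}$ on the bidisc of radius $(1+1/R_1)/2$. By Proposition \ref{harmonics}, after increasing $C$, the $L^1$ norm of $\delta G_{Y,Y'}$ on the rectangle $\{(-1/r,1/r'):R_1\le r,r'\le R_2\}$ is at most $K\epsilon$. Its gradient there is at most $CK$, so its supremum there is at most $CK\epsilon^{1/3}$.

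We apply the two constants theorem in $z$ and then in $z'$. This gives $|\delta G_{Y,Y'}|\le CK\epsilon^\beta$ for $|z|,|z'|\le1/2$, with $\beta>0$ depending only on $R_1,R_2$. By Cauchy's estimates, \eqref{formula} and the bound on $\gamma_{j,l}$,
\begin{equation}\label{coef}
\Big|\iint\delta A(t\omega,t'\omega')Y(\omega)Y'(\omega')\dd\omega\dd\omega'\Big|\le e^{C(1+l+l'+t+t')}\epsilon^\beta .
\end{equation}

\emph{Step 3: the amplitude.} We convolve $\sigma^2\delta A$ in each of $\omega,\omega'$ with the probability kernel $\frac{N+1}{4\pi}\big(\frac{1+\omega\cdot\omega_0}2\big)^N$. By Step 1 this changes it by at most $C(1+t+t')N^{-\alpha/2}$. Since $\sigma^2=1-(\omega\cdot\omega')^2$, the convolution is the integral of $\delta A$ against a polynomial of degree at most $N+2$ in each variable, bounded by $(N+1)^2$. By \eqref{coef} it is at most $e^{C(N+t+t')}\epsilon^\beta$. Take $N$ to be the integer part of a small multiple of $L$, so that this is at most $\epsilon^{\beta/2}$ for $t+t'\le N$. For $t+t'>N$ we use only that $\sigma^2\delta A$ is bounded. In both cases,
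\begin{equation}\label{Aest}
\sigma^2|\delta A(\xi,\xi')|\le C(1+|\xi|+|\xi'|)L^{-\alpha/2}.
\end{equation}

\emph{Step 4: the functions $T$ and $J$.} Let $\zeta,\omega,\theta$ be as in \eqref{limT}, and choose $\lambda$ so that $\sigma=|\zeta|/|\zeta+\lambda\omega|=L^{-\alpha/6}$. Since $\delta\widehat T=\frac\sigma2(\delta A-\delta\Asc)$, \eqref{Aest} gives
\begin{equation}\label{Test}
|\delta\widehat T(\zeta,\theta)|\le C(1+|\zeta|)\sigma^{-2}L^{-\alpha/2}+C\sigma\le C(1+|\zeta|)L^{-\alpha/6}.
\end{equation}
Now let $h=L^{-\alpha/18}$. For any pair $(\xi,\xi')$ with $\sigma\ge h$, \eqref{Aest} and \eqref{Test} give $|\delta\Asc|\le C(1+|\xi|+|\xi'|)h$. Every other pair is brought to this case by rotating $\xi$ through an angle of at most $Ch$. So by (A), for all pairs,
\[
|\delta\Asc(\xi,\xi')|\le C(1+|\xi|+|\xi'|)h^\alpha .
\]
We apply (B) with $\lambda=2(1+|\zeta|)h^{-\alpha/2}$, and obtain
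\[
|\delta\widehat J(\zeta,\omega)|\le C(1+|\zeta|)L^{-\alpha_1},\qquad\alpha_1=\alpha^3/36 .
\]
The functions $\delta T(\cdot,\theta)$ and $\delta J(\cdot,\omega)$ are uniformly Lipschitz. Mollifying them at a scale $t\le1$ bounds them by $Ct+Ct^{-4}L^{-\alpha_1}$, and so
\[
\sup|\delta T|+\sup|\delta J|\le CL^{-\alpha_1/5}.
\]

\emph{Step 5: the coefficients.} Suppose that $|\delta T|$ and $|\delta J|$ are at most $\varepsilon\le1$ everywhere, and that $|\delta f|,|\delta p|\le\varepsilon$ on $\{|x|\ge r\}$. Let $r_-\le|x_0|<r$, with $r_-$ as in \eqref{step}. Take a plane $\Pi$ through $x_0$ and orthogonal to it, and let $\Delta=\Pi\cap\{|x|<r\}$. Let $g$ be $\delta f$ or $\delta p$, and suppose that $k=|g(x_0)|>2\varepsilon$.

On the open disc in $\Pi$ with centre $x_0$ and radius $k/4\Lambda$, the function $g$ has constant sign and $|g|>k/2>\varepsilon$. So this disc lies in $\Delta$. Let $\chi\geq0$ be a fixed bump function rescaled to the disc. Then $\|\chi\|_{\dot H^{1/2}(\Pi)}\le Ck^{1/2}$, and by Proposition \ref{cap},
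\[
k^3/C\le\Big|\int_\Pi g\chi\Big|\le C\|1_\Delta g\|_X\,\|\chi\|_{\dot H^{1/2}(\Pi)}\le C\varepsilon k^{1/2}.
\]
Hence $|\delta f|,|\delta p|\le C\varepsilon^{2/5}$ on $\{|x|\ge r_-\}$. We start from $r=1$ and $\varepsilon=CL^{-\alpha_1/5}$, and repeat this at most $\lceil\varrho^{-2}\rceil$ times.
\end{proof}

\subsection{Optimality of the logarithm}
The next theorem shows that the modulus in Theorem \ref{stability} cannot be replaced by one which is $o(|\log\epsilon|^{-1})$. As in Mandache's example for the Schr\"odinger equation \cite{mandache}, the perturbation oscillates in an angular variable.

\begin{theorem}\label{optimal}
In the one speed model with isotropic scattering there are media $m_N^\pm$, $N\ge1$, which are bounded and Lipschitz uniformly in $N$, such that
\[
\|f_N^+-f_N^-\|_\infty=1/N,\qquad\sup_{W\times W}|M_N^+-M_N^-|\le Ce^{-N/C}.
\]
\end{theorem}
\begin{proof}
Let $\varphi$ be the angle about the $x_3$ axis and let $R_\varphi$ be the rotation through this angle. Take a smooth $\chi\ge0$ with $\max\chi=1$, invariant under these rotations, and supported in $\{|x|\le1/2\}$ away from the axis. Put
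\[
\mu=2\max(1-|x|^2,0),\qquad f_N^\pm=\chi\Big(\frac12\pm\frac{\cos N\varphi}{2N}\Big),\qquad p_N^\pm=\mu-f_N^\pm\ge0 .
\]
The two media have the same attenuation, so the unscattered terms agree. The scattered parts of \eqref{data} have the form
\[
Q^\pm(s,s')=\iint K(x,s)K(x',s')\dd\pi^\pm(x,x'),\qquad K(x,s)=\frac{e^{-D\mu\left(x,\frac{s-x}{|s-x|}\right)}}{|s-x|^2}.
\]
Here $\pi^\pm$ are positive measures on $\{|x|,|x'|\le1/2\}$. Their mass is at most $C$, by Proposition \ref{series} and since $K\ge1/C$.

The function $K$ is real analytic for $|x|<1<|s|$. So $\varphi\mapsto K(x,R_\varphi s)$ has a bounded holomorphic extension to a strip $|\mathrm{Im}\,\varphi|\le\varphi_0$, uniformly for $|x|\le1/2$ and $s\in\overline W$. The same is then true of $\varphi\mapsto Q^+(R_\varphi s,R_\varphi s')$. This function has period $2\pi/N$, so its Fourier series shows that it differs from its mean by at most $Ce^{-N\varphi_0}$ for real $\varphi$. Its values at $0$ and $\pi/N$ are $Q^+(s,s')$ and $Q^-(s,s')$.
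\end{proof}

\section{Conclusions and further work}
We have shown that the total counts of an uncollimated source and detector, moved in a thin layer around an object, determine its electron density and photoelectric coefficient in the full transport model. The counts determine an amplitude in which the unscattered photons grow linearly with the frequency, the once scattered photons have a finite limit, and all the others decay. The two leading terms then determine both coefficients. Energy resolution and collimation are therefore not needed for uniqueness. Without them the problem is logarithmically stable, and in general no better.

Several questions remain. Our data depend on six variables, against three for the spindle transform, and it would be useful to know how far the set of positions can be reduced. Access from one side of the object is of particular interest, and the proof of Proposition \ref{continuation} does not cover it. We have also taken the scattering law as known, although $J$ depends on five variables and may contain information about it. Finally, one could ask how the estimate of Theorem \ref{stability} improves as the energy resolution of the detector increases.

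\end{document}
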